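\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title[Exceptional surgeries on pretzel knots]{Short proofs for the exceptional surgeries on $(-2,p,p)$-pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichihara, Jong and Kabaya showed that the $(-2,p,p)$-pretzel knots with $p\ge5$ have no Seifert fibered surgery, and described the toroidal surgery on a $(-2,p,q)$-pretzel knot by means of the magic manifold. We give short proofs of both theorems. Seifert fibered surgeries are excluded by the period two symmetry and the Alexander polynomial modulo a prime. The magic manifold is recognized from a single relator.
\end{abstract}

\maketitle

\section{Introduction}

Thurston proved that only finitely many Dehn surgeries on a hyperbolic knot fail to be hyperbolic \cite[Theorem 5.8.2]{Th}. These are the \emph{exceptional} surgeries, and by geometrization each of them is reducible, toroidal or Seifert fibered. We always disregard the trivial surgery.

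This note is about the pretzel knots $P(-2,p,q)$ with odd $3\le p\le q$, which are hyperbolic unless $(p,q)=(3,3)$ or $(3,5)$; see \cite{Oe}. Ichihara, Jong and Kabaya \cite{IJK} proved two theorems on their exceptional surgeries, and we reprove both.

\medskip

The first theorem deals with the toroidal surgery. By work of Wu \cite{WuT}, the only toroidal slope is $2(p+q)$, and the resulting manifold has just one incompressible torus up to isotopy. One side of this torus is a twisted $I$-bundle over the Klein bottle. Let $M_{p,q}$ be the other side. Let $N$ be the exterior of the three-component chain link, known as the magic manifold, and let $N(r,s)$ be the result of filling two of its boundary tori along the slopes $r$ and $s$.

\begin{theorem}[\cite{IJK}]\label{thm:tor}
If $P(-2,p,q)$ is hyperbolic, where $p=2k+1$, $q=2l+1$ and $1\le k\le l$, then $M_{p,q}$ is homeomorphic to $N\bigl(-\frac{k+1}{k},-\frac{l+1}{l}\bigr)$.
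\end{theorem}

\begin{corollary}[\cite{IJK}]\label{cor:tor}
In this situation $M_{p,q}$ is hyperbolic for $p\ge5$, and is the Seifert fibered space $(D,(3,1),(l-1,l))$ for $p=3$. The manifold $M_{5,5}$ is the sister of the figure-eight knot exterior.
\end{corollary}

The proofs are in Section~\ref{sec:tor}. We start as in \cite{IJK}, by drilling two twisting circles out of $M_{p,q}$. There the drilled manifold is identified with $N$ through a sequence of handle decompositions and a comparison of ideal polyhedra. We instead observe that its evident group presentation is the Wirtinger presentation of the chain link.

\medskip

The second theorem deals with Seifert fibered surgeries.

\begin{theorem}[\cite{IJK}]\label{thm:SF}
For odd $p\ge5$, no surgery on $P(-2,p,p)$ is Seifert fibered.
\end{theorem}

The proof in \cite{IJK} has two stages. The first reduces the problem to the slopes $4p\pm1$. It quotes the classifications of finite surgeries \cite{FIKMS,IJ1} and of toroidal Seifert fibered surgeries \cite{IJ2} on these knots, an integrality theorem \cite{WuI}, and the work of Miyazaki and Motegi on periodic knots \cite{MM}. The second stage applies the Montesinos trick to a strong inversion, and examines the branch knots with the Rasmussen invariant and the signature.

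Our proof, given in Section~\ref{sec:SF}, uses only the period two symmetry. This symmetry forces two exceptional fibers to have the same index $b\ge2p-1$. It follows that, modulo some prime, the Alexander polynomial vanishes at all $b-1$ non-trivial $b$th roots of unity. For the slopes $4p\pm1$ we have $b=4p\pm1$, whereas the polynomial has degree $2p$. This count replaces the whole second stage. A look at one coefficient covers all other slopes as well, so \cite{FIKMS,IJ1,IJ2,WuI} are not needed. Apart from the hyperbolicity of the knot, we quote only general theorems on knots and $3$-manifolds.

\medskip

We close with some background. Since these knots have no reducible surgery \cite{WuR}, the results above show that $4p$ is the only exceptional slope of $P(-2,p,p)$ for $p\ge5$. Seifert fibered surgeries on the remaining pretzel knots were later classified, with computer assistance, by Meier \cite{Me} and by Wu \cite{WuS}; Meier refers to \cite{IJK} for the case $p=q$. The idea that a period two symmetry acts on the base orbifold as a reflection, with a lens space as quotient, is due to Miyazaki and Motegi \cite{MM}, and was applied to pretzel knots in \cite{IJ3}. Claims~\ref{cl:inv}--\ref{cl:refl} below follow this idea, and we prove them in full. Lemma~\ref{lem:alex} is an application of the affine representations of Burde \cite{Bu} and de Rham \cite{dR}. Related restrictions on Seifert fibered surgeries appear in \cite{KMS} and, for the Alexander polynomial modulo a prime, in \cite{Ch}.

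\section{Toroidal surgeries}\label{sec:tor}

We write $m/n$ for the slope $m\mu+n\lambda$, where $\mu$ is a meridian and $\lambda$ a preferred longitude, and $K(r)$ for the result of $r$-surgery on $K$. The chain link $C_1\cup C_2\cup C_3$ is the alternating six-crossing link in which any two components form a clasp. Its chirality is that of \cite{MP}: it can be oriented so that all crossings are positive. Its exterior $N$ is hyperbolic \cite[Chapter 6]{Th}.

We use Waldhausen's theorem \cite[Corollary 6.5]{Wa}: for compact orientable irreducible $3$-manifolds with non-empty incompressible boundary, an isomorphism of fundamental groups that carries each peripheral subgroup into a peripheral subgroup is induced by a homeomorphism.

\subsection{Proof of Theorem~\ref{thm:tor}}
The knot $K=P(-2,p,q)$ bounds a punctured Klein bottle of boundary slope $2(p+q)$, made of two disks and three twisted bands. Thicken this surface to a handlebody with $K$ on its boundary, and let $V$ be the complementary handlebody. Then $K(2(p+q))$ is the union of a twisted $I$-bundle over the Klein bottle and the manifold $W$ obtained from $V$ by attaching a $2$-handle along $K$.

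We have $V=P\times[0,1]$, where $P$ is a sphere with three holes. Place the holes on the equator, in the order $-2,p,q$ from west to east, and take a base point in the northern half. Let $z,x,y$ be the loops that go to the western point of the respective hole, follow the southern half of its boundary, and return from its eastern point. Then $zxy=1$. The curve $K\subset\partial V$ consists of the three equatorial arcs on the top, the three on the bottom, and two arcs on each vertical annulus. Going down, the latter make $-2$, $p$, $q$ half turns in the directions of $z$, $x$, $y$.

Let $K_0\subset \partial V$ be the corresponding curve for $P(-2,1,1)$. Push the cores of the $p$- and $q$-annuli into $V$ to get circles $T_1$ and $T_2$, and let $V_0$ be their exterior in $V$. In $V_0$ the collars of these two annuli have become copies of $T^2\times[0,1]$, so
\[
\pi_1(V_0)=\langle x,\mu_1\mid[x,\mu_1]\rangle*\langle y,\mu_2\mid[y,\mu_2]\rangle .
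\]
Here the meridian $\mu_i$ goes down the annulus and comes up on the other side of $T_i$. Attach a $2$-handle to $V_0$ along $K_0$, and call the result $W_0$. The fillings that impose $\mu_1=x^k$ and $\mu_2=y^l$ restore the collars and add $k$ and $l$ full turns to the arcs on the annuli. Hence they turn $W_0$ into $W$.

Follow $K_0$ from the western point at the top of the $p$-annulus. It goes down the $p$-annulus, up the $q$-annulus to the eastern point, down the $(-2)$-annulus, up the $q$-annulus to the western point, down the $p$-annulus from the eastern point, and up the $(-2)$-annulus. Since $z^{-1}=xy$, it represents
\[
(x\mu_1)(\mu_2^{-1})(z^{-1})(y^{-1}\mu_2^{-1})(\mu_1)(z)
= x\,\bigl(\mu_1\mu_2^{-1}x\mu_2^{-1}\mu_1y^{-1}\bigr)\,x^{-1}.
\]
Therefore
\begin{equation}\label{eq:W}
\pi_1(W_0)=\langle \mu_1,\mu_2,x,y\mid[\mu_1,x],\ [\mu_2,y],\ y=\mu_1\mu_2^{-1}x\mu_2^{-1}\mu_1\rangle .
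\end{equation}

Now take the positive alternating diagram of the chain link, with indices modulo $3$. The component $C_i$ has an arc $a_i$ passing over $C_{i+1}$ and an arc $a_i'$ passing over $C_{i-1}$. After reversing all orientations if necessary, $C_i$ leaves $a_i$ by passing under $a_{i+1}'$, and returns to it by passing under $a_{i-1}$. The Wirtinger relations and the longitudes are
\[
a_i'=(a_{i+1}')^{-1}a_ia_{i+1}',\qquad a_i=a_{i-1}^{-1}a_i'a_{i-1},\qquad \lambda_i=a_{i+1}'a_{i-1}.
\]
Use the second relations to eliminate the $a_i'$. Then $\lambda_i=a_ix_i$, where $x_i=a_{i+1}a_i^{-1}a_{i-1}$, and the first relations become $[a_i,x_i]=1$. One Wirtinger relation is redundant, so we drop $[a_3,x_3]=1$. Substituting $a_3=a_1a_2^{-1}x_1$ into $x_2=a_3a_2^{-1}a_1$ gives
\begin{equation}\label{eq:N}
\pi_1(N)=\langle a_1,a_2,x_1,x_2\mid[a_1,x_1],\ [a_2,x_2],\ x_2=a_1a_2^{-1}x_1a_2^{-1}a_1\rangle .
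\end{equation}

The presentations \eqref{eq:W} and \eqref{eq:N} coincide. As $N$ is hyperbolic, this group is neither cyclic nor a non-trivial free product, and each of its subgroups isomorphic to $\mathbb Z^2$ is peripheral in $N$. The boundary of $W_0$ consists of three tori. So $W_0$ is irreducible by the Poincar\'e conjecture \cite{MT}, its boundary is incompressible, and Waldhausen's theorem applies. We obtain a homeomorphism $W_0\to N$ that takes the filling curves $\mu_1x^{-k}$ and $\mu_2y^{-l}$ to
\[
a_1x_1^{-k}=a_1^{k+1}\lambda_1^{-k}\quad\text{and}\quad a_2x_2^{-l}=a_2^{l+1}\lambda_2^{-l}.
\]
Thus $W\cong N(-\frac{k+1}{k},-\frac{l+1}{l})$. This filling has incompressible boundary, by the results of \cite{MP} recalled in the next subsection. Hence $\partial W$ is the incompressible torus of $K(2(p+q))$, and $W=M_{p,q}$. \qed

\subsection{Proof of Corollary~\ref{cor:tor}}
As in \cite{IJK}, we read this off from \cite[Section 1]{MP}. There it is shown that $N(r,s)$ is hyperbolic for all $r,s\in[-\frac32,-1)$, which covers $k\ge2$. If $k=1$, then $l\ge3$, and $N(-2,-\frac{l+1}{l})=(D,(3,1),(l-1,l))$. Finally $N(-\frac32,-\frac32)=N(-4,1)$ is the figure-eight sister. \qed

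\section{Seifert fibered surgeries}\label{sec:SF}

The obstruction we use is the following.

\begin{lemma}\label{lem:alex}
Let $b\ge2$ and let $\ell$ be a prime. If the group of a knot $K$ maps onto
$\Gamma=\langle u,v\mid u^b,\ v^b,\ (uv)^\ell\rangle$, then $1-t^b$ divides $(1-t)\Delta_K(t)$ modulo $\ell$.
\end{lemma}

\begin{proof}
The group $H_1(\Gamma)=\mathbb Z/b\oplus\mathbb Z/\gcd(b,\ell)$ is generated by the image of a meridian. Hence $\ell\nmid b$, and this image is the class of $u^j$ for some $j$ prime to $b$.

Let $\zeta$ be any of the $b-1$ non-trivial $b$th roots of unity in $\overline{\mathbb F}_\ell$. The formulas $u(z)=\zeta z$ and $v(z)=\zeta^{-1}z+1$ define a non-abelian affine action of $\Gamma$ on $\overline{\mathbb F}_\ell$. The commutator subgroup of the knot group acts by translations, not all trivial, and conjugation by the meridian multiplies them by $\zeta^j$. This gives a non-zero homomorphism from the Alexander module to $\overline{\mathbb F}_\ell$, with $t$ acting as $\zeta^j$. Since $\Delta_K$ annihilates the module, $\Delta_K(\zeta^j)=0$. As $\zeta$ runs through the non-trivial $b$th roots of unity, so does $\zeta^j$.
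\end{proof}

We recall some standard facts; see \cite{Mo,Sc}. Suppose that a manifold is Seifert fibered over $D^2(\alpha_1,\dots,\alpha_j)$, the disk with cone points of orders $\alpha_i\ge2$. Filling it along the fiber gives a connected sum of lens spaces of orders $\alpha_1,\dots,\alpha_j$. Filling it along a slope at distance $d\ge1$ from the fiber gives a manifold fibered over $S^2(\alpha_1,\dots,\alpha_j,d)$. A manifold fibered over $S^2$ with at most two exceptional fibers has cyclic fundamental group. If there are three or more, it is irreducible, its group is not cyclic, and all its fibrations over $S^2$ have the same indices. The exterior of the torus knot $T(2,p)$ fibers over $D^2(2,p)$ with fiber slope $2p$.

\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:SF}.}
The knot $K=P(-2,p,p)$ is the closure of the $3$-braid $\beta^2$, where $\beta=\sigma_1^p\sigma_2$; the two letters $\sigma_2$ form the $(-2)$-tangle. In the reduced Burau representation
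\[
\sigma_1\mapsto\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\t&-t\end{pmatrix},
\]
the matrix $R$ of $\beta$ has determinant $t^{p+1}$ and trace $\tau=-t^2+t^3-\dots-t^{p-1}$. Burau's formula \cite[Theorem 3.11]{Bi} gives
\[
(1+t+t^2)\Delta_K(t)=\det(I-R^2)=(1+t^{p+1})^2-\tau^2 .
\]
The right side has degree $2p+2$ and is congruent to $1$ modulo $t^4$. Hence
\begin{equation}\label{eq:alex}
\deg\Delta_K=2p,\qquad \Delta_K(t)\equiv1-t+t^3\pmod{t^4}.
\end{equation}

Let $f$ be the $\pi$-rotation about the braid axis $A$ that preserves $K$. The quotient of $K\cup A$ is the closure $K'=T(2,p)$ of $\beta$ together with its axis $A'$. Since $|\tau(-1)|=p-2>2$, the braid $\beta$ is pseudo-Anosov. So the exterior $X$ of $K'\cup A'$ is hyperbolic, by Thurston's theorem on mapping tori \cite{Ot}.

Suppose that $Y=K(r)$ is Seifert fibered, where $r=m/n$ in lowest terms and $n\ge1$. We have $Y\ne S^2\times S^1$ because $\Delta_K\neq1$, and $Y\ne\mathbb{RP}^3\#\mathbb{RP}^3$ because $H_1(Y)=\mathbb Z/m$ is cyclic. Thus $Y$ is irreducible.

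On the boundary of the exterior of $K$, the map $f$ is the translation by half a longitude. It therefore extends over the attached solid torus, and
\[
Y':=Y/f=K'(r/2).
\]
The extension is free on this solid torus if $m$ is odd, and fixes its core $K^*$ if $m$ is even. Put $L=A$ for odd $m$, and $L=K^*$ for even $m$. In both cases $L$ is a component of the fixed set of $f$ in $Y$.

\begin{claim}\label{cl:inv}
Some Seifert fibration of $Y$ is invariant under $f$.
\end{claim}

\begin{proof}
Suppose that $\pi_1(Y)$ is infinite. By Meeks and Scott \cite[Theorem 2.2]{MS}, it suffices that $f$ preserve the subgroup generated by a regular fiber. As $H_1(Y)$ is cyclic, the base orbifold is hyperbolic or $S^2(2,3,6)$, so its group has no non-trivial cyclic normal subgroup. Hence the fiber generates the largest cyclic normal subgroup of $\pi_1(Y)$, which is preserved.

Suppose that $\pi_1(Y)$ is finite. The lifts of $f$ and of the identity form a finite group $G$ acting non-freely on $S^3$ and preserving orientation. By the orbifold theorem \cite{BLP}, we may assume that $G\subset SO(4)$. The subgroup $\pi_1(Y)$ acts freely, so it has cyclic image in one factor of $SO(4)/\{\pm1\}=SO(3)\times SO(3)$ \cite[\S4]{Sc}. The image of $G$ in that factor is then cyclic or dihedral, and preserves an axis. The corresponding Hopf fibration is $G$-invariant and descends to $Y$.
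\end{proof}

\begin{claim}\label{cl:fiber}
The curve $L$ is not a fiber of any $f$-invariant Seifert fibration of $Y$.
\end{claim}

\begin{proof}
For even $m$ this holds because $K$ is hyperbolic. Let $m$ be odd, and suppose that $A$ is a fiber. Then the exterior $Z$ of $A'$ in $Y'$ is Seifert fibered. Its base is a disk, since $Y'$ is a $\mathbb Z/2$-homology sphere. For a slope $\gamma$ on $A'$, write $X(\gamma)$ and $Z(\gamma)$ for the fillings along $\gamma$. Thus $Z(\gamma)$ is the $m/2n$-filling of $X(\gamma)$.

Suppose that $Z$ has at most two exceptional fibers. Then $\pi_1(Z(\gamma))$ is cyclic for the infinitely many $\gamma$ at distance one from the fiber. By \cite[Theorem 5.8.2]{Th} we can choose such a $\gamma$ with $X(\gamma)$ hyperbolic. The $1/0$-filling of $X(\gamma)$ is a surgery on the unknot $A'$, so its group is also cyclic. The slopes $1/0$ and $m/2n$ have distance $2n\ge2$. But by the Cyclic Surgery Theorem \cite{CGLS}, two cyclic fillings of a one-cusped hyperbolic manifold have distance at most one.

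Suppose that $Z$ has at least three exceptional fibers. If $\gamma$ is the meridian, then $X(\gamma)$ fibers over $D^2(2,p)$. If $\gamma$ is the longitude, then $X(\gamma)$ is a pair-of-pants bundle whose monodromy permutes the boundary circles cyclically. This monodromy is isotopic to a rotation of order three, so $X(\gamma)$ fibers over $D^2(3,3)$. For these two slopes, view $Z(\gamma)$ both as a filling of $Z$ and as a filling of $X(\gamma)$. The facts recalled above show that $Z$ has exactly three exceptional fibers, and that their indices include both the pair $2,p$ and the pair $3,3$. This is impossible for $p\ge5$.
\end{proof}

Fix an $f$-invariant Seifert fibration of $Y$, with base orbifold $B$.

\begin{claim}\label{cl:refl}
The surface underlying $B$ is a sphere, on which $f$ induces the reflection in a circle $C$. Each side of $C$ contains exactly one cone point, of order $b\ge2p-1$.
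\end{claim}

\begin{proof}
Since $H_1(Y)$ is cyclic, the underlying surface is $S^2$ or $\mathbb{RP}^2$. In the second case the order of $H_1(Y)$ is four times the product of the indices, so $4\mid m$. By Claim~\ref{cl:fiber}, $f$ reverses every fiber that meets $L$. As $f$ preserves the orientation of $Y$, it acts on $B$ as a reflection along a circle $C$ containing the image of $L$. The complement of a thin invariant neighborhood of $C$ is a pair of interchanged disks in the case of $S^2$, and one invariant disk in the case of $\mathbb{RP}^2$. Let $D$ be one such disk, and let $U\subset Y$ be the preimage of the neighborhood.

Cut the neighborhood along invariant arcs transverse to $C$ into squares, each with at most one cone point. Over an arc lies an annulus whose quotient is a disk bounded by a fiber. Over a square lies a solid torus with reversed core, whose quotient is a ball. So $U/f$ is a solid torus whose meridian is a fiber.

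Suppose that $D$ contains two or more cone points. If $m$ is even, the torus over $\partial D$ is incompressible in $Y$, as neither side is a solid torus. It misses $K^*\subset U$, contrary to the hyperbolicity of $K$. If $m$ is odd, the base is a sphere, and $Y'$ is obtained from the part of $Y$ over $D$ by filling along the fiber. Then $Y'=K'(r/2)$ is reducible, so $r=4p$, although $m$ is odd.

Thus the part of $Y$ over $D$ is a solid torus. Its image in $Y'$ is either a copy of it, or its quotient by an involution preserving the oriented fibration, and so is again a solid torus. Hence $Y'$ is a union of two solid tori and has cyclic fundamental group. It follows that $r/2$ is at distance one from $2p$, that is,
\[
r/2=b/n',\qquad b=2pn'\pm1\ge 2p-1
\]
for some $n'\ge1$. As $b$ is odd and $m\in\{b,2b\}$, we have $4\nmid m$, and the base is a sphere. So $Y'$ is the filling of the solid torus over $D$ along a regular fiber, and the core of this solid torus has index $|H_1(Y')|=b$.
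\end{proof}

\begin{claim}\label{cl:cone}
There is a cone point on $C$.
\end{claim}

\begin{proof}
Otherwise the preimage $T$ of $C$ is a torus that splits $Y$ into two solid tori interchanged by $f$. On $T$ the map $f$ is an orientation-reversing involution fixing $L$, so $T$ has an invariant foliation by circles with $L$ as a leaf. The curve $L$ is not a meridian of either solid torus, for then it would be a meridian of both and $Y$ would be $S^2\times S^1$. Extend the foliation to a Seifert fibration of one solid torus, and carry it to the other by $f$. This contradicts Claim~\ref{cl:fiber}.
\end{proof}

By Claims~\ref{cl:refl} and~\ref{cl:cone}, $B=S^2(b,b,c,\dots)$ with $c\ge2$. Let $\ell$ be a prime factor of $c$. The group of $K$ maps onto the orbifold group of $B$, and hence onto $\langle u,v\mid u^b,v^b,(uv)^\ell\rangle$. Lemma~\ref{lem:alex} and \eqref{eq:alex} give
\[
(1-t)\Delta_K(t)=(1-t^b)\,Q(t)\quad\text{in }\mathbb F_\ell[t],\qquad \deg Q\le 2p+1-b\le2 .
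\]
Since $b>3$, the coefficient of $t^3$ on the right is $0$. By \eqref{eq:alex}, the coefficient of $t^3$ on the left is $1$. This contradiction proves Theorem~\ref{thm:SF}. \qed

\end{document}
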